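\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rd}{\mathrm{d}}

\title[The critical curve of the evolving voter model]{The critical curve of the evolving voter model: the pair approximation bound and the size of the surviving minority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the evolving voter model, a disagreement along an edge ends either in imitation or in the rewiring of the edge. We study the rewire-to-random version on graphs whose mean degree is at least a power of the number of vertices, with voting rate $\nu$ and initial minority density $p$. We prove the conjecture of Basak, Durrett and Zhang that the pair approximation $p^2+(1-p)^2$ is a lower bound for the critical voting rate. We then locate the transition asymptotically. As $p\to0$, the critical rate is $(1+o(1))\log(1/p)/(2-2\log2)$, whatever the power. For large $\nu$, the minority that survives the slow phase has density $(2/e)^{2\nu+o(\nu)}$. The main tool is an estimate, resembling propagation of dissociatedness, that holds until absorption: each vertex is governed, up to a small error, by its own latent noise, even when that noise is exponentially unlikely.
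\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{Co-evolving opinions and networks}

The evolving voter model of Holme and Newman \cite{HN} and Durrett et al.\ \cite{D8} is a basic example of a system whose states and interaction network drive each other. For the rewire-to-random rule, the simulations in \cite{D8} suggest the following picture. Below a critical voting rate, which depends on the initial density, the network splits quickly and the density hardly moves. Above it, the process runs for a long time and leaves a positive minority. The size of this minority does not depend on the initial density. Its graph as a function of the voting rate is called the \emph{universal curve}.

Basu and Sly \cite{BS} proved that both phases occur on dense graphs and that a positive minority survives. They asked whether the transition is sharp. Basak, Durrett and Zhang \cite{BDZ} considered mean degree $N^\gamma$ and made two conjectures. The first is that the critical rate does not depend on $\gamma$. The second is that the pair approximation bounds it from below.

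We prove the second conjecture. We also determine the critical rate to leading order at small density, and the exponential decay rate of the universal curve. To this order the transition is sharp and the first conjecture holds.

\subsection{The model}

Fix $\gamma\in(0,1)$ and let $N^\gamma\le L\le N/2$. The initial graph on $V=[N]$ is the Erd\H{o}s--R\'enyi graph $G(N,L/N)$. Each vertex $u$ holds an opinion $\xi_t(u)\in\{0,1\}$. The initial opinions are arbitrary, except that the density of ones tends to $p\in(0,1/2]$. An edge is \emph{discordant} if its endpoints disagree. For each discordant edge and each of its endpoints $u$:
\begin{itemize}
\item at rate $\nu/L$, the vertex $u$ flips its opinion;
\item at rate $1$, the edge is rewired with \emph{root} $u$: its other end moves to a uniformly chosen admissible vertex, the \emph{target}.
\end{itemize}
Our results hold under both conventions in the literature. In the \emph{multigraph convention} of \cite{BS}, every vertex other than $u$ is admissible. In the \emph{simple convention} of \cite{BDZ}, the neighbours of $u$ are also excluded; there we assume $L\le N^{1-\gamma}$, which covers every power in $(0,1)$ after decreasing $\gamma$. The rate $\nu$ may vary with $N$ if it has a positive finite limit, which we also call $\nu$.

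The process stops when no edge is discordant. Let $T$ be the total number of updates and $\rho$ the final minority density. Call $(p,\nu)$ \emph{fast} if $\Pb(T\le CNL)\to1$ for some constant $C$. Call it \emph{slow} if $T/(N^2L)$ is bounded away from $0$ and $\infty$ in probability. Put
\[
\nu_-(p)=\inf\{\nu:(p,\nu)\text{ is not fast}\},\qquad
\nu_+(p)=\sup\{\nu:(p,\nu)\text{ is not slow}\}.
\]
Then $\nu_-\le\nu_+$, and any critical value separating the two behaviours lies between them.

\subsection{The pair approximation bound}

Closing the moment equations at the level of pairs predicts the critical value $p^2+(1-p)^2$. Simulations indicate that this prediction is wrong, and \cite[Conjecture 2]{BDZ} asserts that it is a lower bound.

\begin{thm}[Pair approximation bound]\label{thm:PA}
For every $p\in(0,1/2]$,
\[
\nu_-(p)\ \ge\ \nu_*(p):=\tfrac12+\log2-(2-\log2)\,p\ >\ p^2+(1-p)^2 .
\]
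This holds for any initial graph with mean degree $(1+o(1))L$ and maximum degree at most $2L$, in particular for $L$-regular graphs.
\end{thm}

At $p=1/2$ the bound is $0.539\ldots$. The bound proved in \cite{BDZ} is $0.06$.

\subsection{The critical curve and the surviving minority}

Set
\[
I=2-2\log 2=0.6137\ldots
\]

\begin{thm}[The surviving minority]\label{thm:main}
For every $\eta\in(0,I)$ there is $\nu_0=\nu_0(\gamma,\eta)$ such that the following hold for all $\nu\ge\nu_0$.
\begin{enumerate}
\item[(i)] If $p<e^{-(I+\eta)\nu}$, then $(p,\nu)$ is fast and $\rho\to p$ in probability.
\item[(ii)] If $p>e^{-(I-\eta)\nu}$, then $(p,\nu)$ is slow and
\[
\Pb\big(e^{-(I+\eta)\nu}\le\rho\le e^{-(I-\eta)\nu}\big)\longrightarrow1 .
\]
\end{enumerate}
\end{thm}

In \cite{BS} one has $L=N/2$, and an update is a flip with probability $\beta/N$. This corresponds to $\nu=\beta/2$, so the surviving minority in that model has density $(2/e)^{\beta+o(\beta)}$.

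\begin{cor}[Asymptotically sharp transition]\label{cor:sharp}
For every $\gamma$,
\[
\lim_{p\to0}\frac{\nu_-(p)}{\log(1/p)}=\lim_{p\to0}\frac{\nu_+(p)}{\log(1/p)}=\frac1{2-2\log2}.
\]
\end{cor}

The lower bound given in \cite{BDZ} is $\frac1{21}\log(1/p)$.

\subsection{Propagation of dissociatedness in the activity clock}

Let $w_t(u,v)$ be the number of edges between $u$ and $v$, divided by $L$, and let $\av{\cdot}$ denote the average over $V$. Define
\[
d_t(u)=\sum_v w_t(u,v),\qquad a_t(u)=\sum_v w_t(u,v)\one\{\xi_t(u)\ne\xi_t(v)\},\qquad A_t=\frac12\int_0^t\av{a_r}\,\rd r .
\]
Vertex $u$ flips at rate $\nu a_t(u)$. We call $\int a_r(u)\,\rd r$ its \emph{activity}, and we call $A_t$ the \emph{turnover}. When each opinion is read in its own activity clock, the opinions become independent two-state chains. All interaction is then carried by the speeds of these clocks, and the next theorem identifies the speeds.

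Let $1/\theta$ be a large integer and $t_k=\inf\{t:A_t=k\theta\}$. If $t_k<\infty$, the time from $t_k$ to $t_{k+1}$ is the $k$-th \emph{window}. It is \emph{complete} if $t_{k+1}<\infty$. In each window we name the opinions so that the density $p_k$ of ones at time $t_k$ is at most $1/2$, and put $q_k=1-p_k$. For $t$ in the window let
\[
x_t(u)=\int_{t_k}^t a_r(u)(1-\xi_r(u))\,\rd r,\qquad
y_t(u)=\int_{t_k}^t a_r(u)\xi_r(u)\,\rd r,\qquad
\tau_t(u)=\int_{t_k}^t\xi_r(u)\,\rd r,
\]
and $X_t=x_t+y_t$.

\begin{thm}[Propagation of dissociatedness]\label{thm:window}
Let $\theta$ be small in terms of $\gamma$, and $\nu$ large in terms of $\gamma$ and $\theta$. With probability tending to $1$, the following hold for every window $k$, every $t$ in it and every vertex $u$. The degree $d=d_{t_k}(u)$ is at most $4$, and
\begin{align}
x_t(u)&\le \theta d/q_k+3\theta X_t(u)+\theta^{4/3},\label{W1}\\
|y_t(u)-d\,q_k\tau_t(u)|&\le\theta^{4/3}\qquad\text{if }\tau_t(u)\le\theta^{3/4},\label{W2}\\
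|x_t(u)-d\,(\theta/q_k-p_k\tau_t(u))|&\le\theta^{4/3}\qquad\text{if }\tau_t(u)\le\theta^{3/4}\text{ and }t=t_{k+1}<\infty.\label{W3}
\end{align}
Moreover $\rho\le\theta^4$, and each vertex of the final minority has at most $\theta^4L$ edges at absorption.
\end{thm}

Here is the heuristic that leads from this theorem to the constant $I$; the proof is in Section~\ref{sec:main}. Let the minority be small. In a window, a vertex of degree $d$ has activity $x\approx\theta d$ while in the majority. Its own noise then determines $y$, and a given value has probability about $\exp(-\nu(\sqrt x-\sqrt y)^2)$. Its degree changes by $2\theta-x-y$. The cheapest way to lower the degree has exponential cost $\nu\kappa_0(d)$ per unit of degree, where
\begin{equation}\label{kappa}
\kappa_0(d)=\frac{2-2d}{2-d},\qquad \int_0^1\kappa_0(s)\,\rd s=I .
\end{equation}
The surviving minority consists of vertices whose degree has fallen from $1$ almost to $0$.

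\subsection{Organization of the article}

Section~\ref{sec:discussion} compares our approach with earlier work and lists what remains open. Section~\ref{sec:setup} introduces the latent variables and the concentration estimates. Section~\ref{sec:proofs} proves the results above. The sampling lemma is proved in the appendix.

\section{Discussion and Future Perspectives}\label{sec:discussion}

\subsection{Mean-field theory for adaptive weights}

A related approach is Zhou's treatment of diffusions with adaptive weights \cite{Zhou}. There, no closed equation is sought for the law of one particle. Each particle receives a latent label that contains its whole driving noise, and edge randomness is absorbed into the label of an endpoint. The system is compared with a dissociated array built from these labels, in the sense of Aldous--Hoover theory \cite{Kal}. A sampling lemma controls the weights as an operator.

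Following that work, we treat the driving noise of each vertex as a latent label. The estimates of \cite{Zhou} are Gr\"onwall bounds on a bounded time interval. Here the turnover reaches order $N$, and a single window may last for an unbounded time. We therefore draw fresh labels repeatedly and show that old edges are forgotten. The price is that we need $\nu$ large, and that the error in Theorem~\ref{thm:window} is small but does not vanish with $N$.

\subsection{Earlier work on the evolving voter model}

Three devices that we use come from Basu and Sly \cite{BS}. They draw targets from an independent list. They attach geometric counters to vertices, which are a discrete form of the activity clock, and they use unusually large counters to show that a minority survives. Finally, they argue inductively that a well-connected graph mixes the opinions and that mixed opinions preserve the graph. Their induction fixes a lower bound on the minority density before choosing the voting rate. Ours needs no such bound, which is why it reaches densities exponentially small in $\nu$.

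The moment equation for discordant edges that starts the proof of Theorem~\ref{thm:PA} appears in \cite{BDZ}. That paper suggests proving its second conjecture through a negative correlation inequality. We use a Lyapunov function instead. For voter dynamics in which rewiring ignores the opinions, see \cite{Avena}. For graphon limits of epidemics on dynamic dense graphs, see \cite{Bald}.

\subsection{Future perspectives}

We do not prove that $\nu_-(p)=\nu_+(p)$ at a fixed $p$, or that these numbers are exactly independent of $\gamma$. Nor do we prove that $\rho$ has a limit independent of $p$ in the slow phase. Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} give these statements only to leading order. Exact versions would seem to require a uniqueness theorem for the limiting dynamics near absorption.

\section{Rigorous Setup}\label{sec:setup}

\subsection{Conventions}

Parameters are chosen in the order $\gamma,\eta,\theta,\nu,N$, each sufficiently small or large in terms of the previous ones. Except in Section~\ref{sec:PA}, the constants $c,C$ and those in $O(\cdot)$ depend only on $\gamma$ and on any subscript shown. The symbol $o(1)$ refers to $N\to\infty$.

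An event holds \emph{with overwhelming probability} (w.o.p.) if its failure probability decays faster than every power of $N$. We intersect polynomially many such events without comment. For the Erd\H{o}s--R\'enyi graph, w.o.p.\ $d_0(u)=1+o(1)$ for all $u$, so $\av{d_t}=1+o(1)$ at all times.

We use Freedman's inequality \cite{Fre}: a martingale started at $0$, with jumps at most $b$ and predictable variation at most $v$, satisfies $\Pb(\sup|M|\ge z)\le2\exp(-z^2/(2v+2bz))$.

At flips, the number of ones performs a simple symmetric random walk. So the expected number of flips is at most $N^2/4$, and the process is absorbed almost surely. The number of flips has compensator $2\nu NA_t$. Hence $\Pb(A_\infty\ge N^2)\to0$, and we need only consider windows $k\le N^2/\theta$.

\subsection{The latent variables}\label{sec:latent}

A \emph{placement} is an edge together with a period between consecutive rewirings of it. From any stopping time $s$, the process can be continued as follows. Each vertex $u$ receives an independent label
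\[
\big(\omega_u,\ (Z_{u,i},E_{u,i})_{i\ge1}\big)
\]
with independent components. The path $\omega_u$ takes values in $\{0,1\}$, starts at $0$ and switches at rate $\nu$. The \emph{stack} $(Z_{u,i},E_{u,i})_i$ consists of uniform vertices $Z_{u,i}$ and exponential \emph{lifetimes} $E_{u,i}$ of rate $2$. Each edge present at time $s$ also receives an independent lifetime. We set
\[
\xi_t(u)=\xi_s(u)+\omega_u\big(X_{s,t}(u)\big)\pmod2,\qquad X_{s,t}(u)=\int_s^ta_r(u)\,\rd r .
\]
A placement ends when the time it has spent discordant since $s$ reaches its lifetime. A fair coin then selects the root. The root takes the next entry of its stack as target and new lifetime, discarding inadmissible entries.

This is the standard random time change construction \cite[Chapter 6]{EK}. We use it from several starting times. Each use yields a property of the trajectory that holds w.o.p., so the conclusions can be combined.

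\subsection{Concentration estimates}

Let $\zeta$ be the first time that $d_t(u)>5$ for some $u$.

\begin{lem}[Counting]\label{lem:count}
For any fixed $\nu>0$, w.o.p.\ the following hold for all $u$ and all $s=t_k\le t\le\zeta$ with $A_t-A_s\le\log^3N$.

During $[s,t]$, the vertex $u$ is the root of $L(X_{s,t}(u)+o(1))$ rewirings and is the abandoned endpoint of $L(X_{s,t}(u)+o(1))$ rewirings. It is the target of $L(2(A_t-A_s)+o(1))$ rewirings, and it discards $o(L)$ stack entries. Also $\av{\xi_t}=\av{\xi_s}+o(1)$. In particular,
\begin{equation}\label{degree}
d_t(u)=d_s(u)+2(A_t-A_s)-X_{s,t}(u)+o(1),\qquad X_{s,t}(u)\le6+2(A_t-A_s).
\end{equation}
\end{lem}

\begin{proof}
A counting process is a Poisson process evaluated at its compensator $\Lambda$. So w.o.p.\ it differs from $\Lambda$ by at most $(\sqrt\Lambda+\log N)\log N$ as long as $\Lambda\le N^5$.

The first two counts have compensator $LX_{s,t}(u)$. All rewirings together have compensator $2NL(A_t-A_s)$, and each has target $u$ with probability at most $2/N$. Thus gains are $O(L\log^3N)$. Losses are at most gains plus $5L$, so every activity is $O(\log^3N)$.

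In the multigraph convention, the third compensator is $L\sum_{v\ne u}X_{s,t}(v)/(N-1)$. In the simple convention, this expression is changed by a factor $1+O(L/N)$ and by the terms of the $O(L\log^3N)$ vertices ever adjacent to $u$. The total change is $O(L^2N^{-1}\log^6N)=o(L)$.

A stack entry is inadmissible with probability $O(N^{-\gamma})$, which bounds the discards. Finally, $\av{\xi_t}$ is a martingale with jumps $1/N$ and predictable variation $2\nu(A_t-A_s)/N$.
\end{proof}

For $s\le t$ define the following functions of two vertices, omitting the time index in the integrands:
\begin{align*}
f^{1}_t(v,v')&=\int_s^t\big(a(v)+a(v')\big)\big(1-2\cdot\one\{\xi(v)\ne\xi(v')\}\big)\,\rd r,\\
f^{2}_t(v,v')&=\int_s^t\big[a(v)(1-2\xi(v))\xi(v')+a(v')(1-2\xi(v'))\xi(v)\big]\,\rd r .
\end{align*}
For $v\ne v'$, the processes $\nu f^1$ and $\nu f^2$ are the compensators of $\one\{\xi(v)\ne\xi(v')\}$ and $\xi(v)\xi(v')$, respectively.

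\begin{lem}[Pair fluctuations]\label{lem:pair}
Let $\nu\ge1$ and $s=t_k<\zeta$. Let $\pi,\pi'$ be nonnegative weights on $V$, known at time $s$, each with total mass at most $5$ and entries at most $L^{-1/2}$. Then w.o.p., for $i=1,2$ and all $t\in[s,\zeta]$ with $A_t-A_s\le4$,
\[
\sum_{v,v'}\pi(v)\pi'(v')\,|f^i_t(v,v')|\le C\nu^{-1/2}.
\]
\end{lem}

\begin{proof}
Stop when some activity reaches $15$. By \eqref{degree}, w.o.p.\ this does not happen in the stated range. The diagonal contributes $o(1)$.

For $v\ne v'$ we have $\nu|f^i|\le1+|M|$, where $M=M(v,v')$ is a martingale with jumps at most $1$ and predictable variation at most $30\nu$. The function $\chi(z)=\sqrt{\nu+z^2}$ has $|\chi'|\le1$ and $\chi''\le\nu^{-1/2}$. By It\^o's formula, $\sum\pi(v)\pi'(v')\chi(M(v,v'))$ is at most $C\sqrt\nu$ plus a martingale. A flip of $v$ changes this martingale by at most $5(\pi(v)+\pi'(v))$, so its predictable variation is at most $C\nu L^{-1/2}$. By Freedman's inequality it is $o(1)$ w.o.p.
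\end{proof}

\subsection{The sampling lemma}

Let $H$ be either of the following random matrices:
\begin{itemize}
\item $H(u,v)=\#\{i\le L/6: Z_{u,i}=v,\ E_{u,i}>10\}$;
\item the adjacency matrix of the initial edges whose lifetime exceeds $10$.
\end{itemize}
For $G\subseteq V$ and a symmetric nonnegative matrix $w$, write $\Delta g(v)=\sum_{v'\in G}w(v,v')(g(v')-g(v))$ for $v\in G$.

\begin{lem}[Sampling lemma]\label{lem:sampling}
There is $\delta_0=\delta_0(\gamma)>0$ such that w.o.p.\ the following holds for all $G$ and $w$. Suppose that $w$ has row sums at most $5$ and
\[
\sum_{v\in V}\big(H(u,v)-Lw(u,v)\one\{v\in G\}\big)_+\le\delta_0L\qquad\text{for all }u\in G.
\]
Then $\|\mu e^{z\Delta}\|_1\le Ce^{-cz}\|\mu\|_1$ for all $z\ge0$ and all signed measures $\mu$ on $G$ of total mass zero.
\end{lem}

Let $\bar g$ be the average of $g$ over $G$. Under the conclusion of the lemma, $g-\bar g=-\int_0^\infty e^{z\Delta}\Delta g\,\rd z$. Since $\Delta$ is symmetric and $\Delta g$ has sum zero, it follows that
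\begin{equation}\label{poisson}
\|g-\bar g\|_1\le C\|\Delta g\|_1,\qquad \|g-\bar g\|_\infty\le C\|\Delta g\|_\infty .
\end{equation}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of the pair approximation bound (Theorem~\ref{thm:PA})}\label{sec:PA}

On $[0,1/2]$ we have $p^2+(1-p)^2\le1-p$ and $\nu_*(p)-(1-p)\ge\frac32\log2-1>0$. This gives the strict inequality.

Let $\varepsilon=\nu_*(p)-\nu>0$ and $R=2(4+\nu)/\varepsilon$. Constants in this proof may depend on $p$ and $\nu$. Up to turnover $R$, with probability tending to $1$, all $d_t(u)$ stay $O(1)$ and the density of ones stays $p+o(1)$. This follows from the bounds on gains and on $\av{\xi_t}$ in the proof of Lemma~\ref{lem:count}. Stop the process at turnover $R$, or earlier if either property fails. Until then, each vertex is chosen as target with probability at most $(1+o(1))/N$.

Put $k=1+p$ and define
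\[
h(a)=\begin{cases}2a-\dfrac{2k}{\nu}\big(1-e^{-\nu a/k}\big),&\nu a\le k\log2,\\[6pt] a-\dfrac{k(1-\log2)}{\nu},&\nu a\ge k\log2.\end{cases}
\]
This function is convex and continuously differentiable, with $h(0)=0$. It satisfies
\begin{equation}\label{hprop}
0\le h'\le1,\qquad kh'(a)+\nu h(a)\le2\nu a,\qquad \nu h(a)\ge\nu a-k(1-\log2).
\end{equation}
Consider the quantities
\begin{gather*}
D=\av{a\xi}=\av{a(1-\xi)},\qquad S=\tfrac12\av{d^2},\qquad U=\av{d\xi},\qquad F=\av{\xi h(a)},\\
P_i=\av{ad\,\one\{\xi=i\}},\qquad Q_i=\av{a^2\one\{\xi=i\}}.
\end{gather*}
Note that $\rd A_t=D\,\rd t$. Let $\mathcal L$ be the generator. The formulas below hold up to errors $o(1)D$.

A flip of $u$ changes $ND$ by $d(u)-2a(u)$. Roots of each opinion rewire at total rate $NLD$. The new edge is concordant with probability $p+o(1)$ if the root holds opinion $1$, and $1-p+o(1)$ otherwise. A vertex loses edges at rate $La$, and targets are chosen at total rate $2NLD$. Hence
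\begin{align*}
\mathcal LD&=-D+\nu(P_0+P_1-2Q_0-2Q_1),\\
\mathcal LS&=2D-P_0-P_1,\\
\mathcal LU&=\nu(P_0-P_1)-(1-2p)D .
\end{align*}

Next consider $NF$. A flip of $u$ from $1$ to $0$ removes the term $h(a(u))$ and can only increase the others. A flip from $0$ to $1$ adds $h(d(u)-a(u))$. It also lowers the values $a(v)$ at vertices of opinion $1$ by $a(u)$ in total, which costs at most $a(u)$. At a vertex of opinion $1$, rewiring lowers $a$ by $1/L$ at rate at most $(k+o(1))La$. By convexity, each such step costs at most $h'(a)/L$. Using \eqref{hprop},
\begin{align*}
\mathcal LF&\ge\nu\av{(1-\xi)\,a\,h(d-a)}-\nu Q_0-\av{\xi\,a\,(\nu h(a)+kh'(a))}\\
&\ge\nu P_0-2\nu Q_0-2\nu Q_1-k(1-\log2)D .
\end{align*}

Let $\Psi=D-F+(\nu S+U)/2$. It is nonnegative because $h(a)\le a$. In its drift the terms $P_i$ and $Q_i$ cancel, leaving
\[
\mathcal L\Psi\le-\big(\tfrac32-p-k(1-\log2)-\nu-o(1)\big)D=-(\varepsilon-o(1))D .
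\]
A flip changes $\Psi$ by $O(1/N)$ and a rewiring changes it by $O(1/(NL))$. So the stopped martingale part of $\Psi$ has variance $O(1/N)$. Initially $\Psi\le2+\nu$. Therefore, with probability tending to $1$, we have $\varepsilon A_t/2\le3+\nu$ up to the stopping time, and turnover $R$ is never reached. The number of updates has compensator $2N(L+\nu)A_t$, so $(p,\nu)$ is fast. \qed

\subsection{Renewal of edges and the exceptional set}

A \emph{block} is a run of $4/\theta$ complete windows that ends before $\zeta$.

\begin{lem}[Renewal]\label{lem:renewal}
For large $\nu$, the following hold w.o.p.
\begin{enumerate}
\item[(i)] At each time $t_k<\zeta$, all entries of $w_{t_k}$ are at most $L^{-1/2}$.
\item[(ii)] For each fixed $r$, at most $(5e^{-r/10}+C\nu^{-1/4})L$ placements at any one vertex last through $r$ given consecutive blocks.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma(v,v')$ be the time for which $v$ and $v'$ disagree during a block. It satisfies the triangle inequality. By \eqref{degree}, every vertex has activity at least $2$ in the block. Since $a\le5$, we get $f^1(v,v')\ge4-20\sigma(v,v')$ at its end. Thus
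\begin{equation}\label{sep}
\sigma(v,v')<1/10\quad\Longrightarrow\quad f^1(v,v')>2 .
\end{equation}

(i) Fix a placement between $v$ and $v'$ at the start of a block. To last through the block, it needs either a lifetime of at least $1/10$, or $f^1(v,v')>2$. Apply Chebyshev's inequality to the martingale $M(v,v')$ of Lemma~\ref{lem:pair}. The conditional probability of lasting is then at most $e^{-1/5}+C/\nu+o(1)<0.9$. So w.o.p.\ no placement lasts through $\lceil\log^2N\rceil$ blocks.

During that many blocks each vertex uses $O(L\log^2N)$ stack entries. W.o.p.\ at most $\log^3N$ of them name any given target. All multiplicities are therefore at most $1+2\log^3N\le\sqrt L$.

(ii) Let $\mathcal E$ be a set of edges at $u$, known at the start of a block. Let $L\pi(v)$ be the number of them that lead to $v$, and put $Y=\{v:\sigma(u,v)<1/20\}$. By \eqref{sep}, $f^1>2$ on $Y\times Y$. Lemma~\ref{lem:pair} gives $\pi(Y)\le C\nu^{-1/4}$.

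An edge of $\mathcal E$ that lasts through the block either leads to $Y$ or has lifetime at least $1/20$. W.o.p.\ there are at most $e^{-1/10}|\mathcal E|+C\nu^{-1/4}L$ such edges. Iterate this bound $r$ times.
\end{proof}

Choose $r\ge1$ with $5e^{-r/10}\le\theta^4/4$. For a window $k$, put $b(k)=\max\{0,k-(4r+1)/\theta\}$.

\begin{lem}[Exceptional set]\label{lem:bad}
W.o.p., for each $k$ with $t_k<\zeta$ there is a set $B_k$ of at most $\theta^4N$ vertices with the following properties up to time $\zeta$.
\begin{enumerate}
\item[(i)] If $v\notin B_k$, then $|x_t(v)-y_t(v)|\le\theta^3$ throughout each of the windows $b(k),\dots,k$.
\item[(ii)] For every $u$, at most $\theta^4L$ placements join $u$ to $B_k$ at some time in the windows with index in $[k-1/\theta,k]$.
\item[(iii)] For every $u$, the placements joining $u$ to $B_k$ spend total time at most $\theta^3L$ discordant during window $k$.
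\end{enumerate}
\end{lem}

\begin{proof}
Use the latent variables from time $t_{b(k)}$. By \eqref{degree}, all activities are at most $\Lambda=8r+9$ until the end of window $k$. Let
\[
B_k=\Big\{v:\ \sup_{z\le\Lambda}\Big|\int_0^z(1-2\omega_v)\Big|>\theta^3/2\Big\}.
\]
This gives (i). The process $\omega_v(z)-\nu\int_0^z(1-2\omega_v)$ is a martingale with variance $\nu z$. By Doob's inequality, $\Pb(v\in B_k)=O_\theta(1/\nu)$. These events are independent, so w.o.p.\ $|B_k|=O_\theta(N/\nu)$.

For (ii), placements made after $t_{b(k)}$ come from the first $2\Lambda L$ entries of the stacks. These entries are independent of $B_k$. By Chernoff's bound, $O_\theta(L/\nu)$ of them join $u$ to $B_k$, counting both directions. If $b(k)=0$, the same bound holds for the initial edges. If $b(k)>0$, an older placement counted in (ii) has lasted through $r$ blocks. By Lemma~\ref{lem:renewal} there are at most $\theta^4L/2$ of these at $u$.

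For (iii), use lifetimes drawn from time $t_k$. At most $13L$ placements meet $u$ in window $k$. In order of appearance, their lifetimes $E$ are independent exponentials. W.o.p.\ any $\theta^4L$ of them have sum at most $\theta^3L/2+\sum(E-\frac1{2\theta})_+\le\theta^3L$, where the sum runs over the first $13L$ lifetimes.
\end{proof}

\subsection{Proof of propagation of dissociatedness (Theorem~\ref{thm:window})}

We work on the intersection of the events above, and the argument is now deterministic. Lemma~\ref{lem:pair} is used for all pairs of rows of $w_{t_k}$. Lemma~\ref{lem:sampling} is used for the initial edges and for the stacks from each time $t_k$.

In a complete window, \eqref{W2} and \eqref{W3} imply
\begin{equation}\label{W4}
X_{t_{k+1}}(u)\ge\theta\,d_{t_k}(u)-2\theta^{4/3}\qquad\text{for every }u.
\end{equation}
Indeed, if $\tau_{t_{k+1}}(u)\le\theta^{3/4}$, add the two estimates and use $q_k\ge p_k$. Otherwise apply \eqref{W2} at the time when $\tau_t(u)=\theta^{3/4}$.

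We argue by induction on $k$. Assume that $t_k<\infty$ and that the assertions hold in all earlier windows. By \eqref{degree} and \eqref{W4}, the bound $d\le4$ passes from the start of each window to the start of the next. Hence $\zeta$ does not occur before the end of window $k$. Put $G=V\setminus B_k$ and $w=w_{t_k}$, and let $\Delta$ be the corresponding operator on $G$.

\medskip
\noindent\textit{Step 1: The walk on $G$ mixes.}
Let $v\in G$, and consider a window $i\in[b(k),k)$ with $d=d_{t_i}(v)$. Lemma~\ref{lem:bad}(i) and \eqref{W1} give $X(v)\le4\theta d+3\theta^{4/3}$ throughout it. Hence $d_{t_{i+1}}(v)\ge(1-4\theta)d+1.6\,\theta$. Iterating from $b(k)$, and using $d_0=1+o(1)$ when $b(k)=0$, we obtain
\begin{equation}\label{quarter}
d_{t_i}(v)\ge1/4\qquad\text{for }v\in G\text{ and all windows }i\in[k-1/\theta,k].
\end{equation}
In each of these windows with $i<k$, we have $\tau(v)<5\theta$. Otherwise, at the time when $\tau(v)=5\theta$, \eqref{W2} would give $y\ge2.5\,\theta d-\theta^{4/3}$. But \eqref{W1} gives $x\le2\theta d+2\theta^{4/3}$, which contradicts $|x-y|\le\theta^3$. So two vertices of $G$ disagree for total time at most $10$ in these windows.

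Suppose $k\ge1/\theta$. By \eqref{W4}, \eqref{quarter} and Lemma~\ref{lem:count}, each $v\in G$ was a root at least $L/6$ times between $t_{k-1/\theta}$ and $t_k$. Each resulting placement with target in $G$ and lifetime above $10$ is still present at $t_k$. Let $H$ be built from the stacks from time $t_{k-1/\theta}$. An entry counted in row $v$ of $H$ can be missing only if it was discarded or if its target lies in $B_k$. There are at most $o(L)+\theta^4L$ such entries, so Lemma~\ref{lem:sampling} applies.

If $k<1/\theta$, the same argument works with the initial edges. In both cases \eqref{poisson} holds, with constants depending only on $\gamma$.

\medskip
\noindent\textit{Step 2: Freezing the weights.}
From now on $t$ lies in window $k$, and time integrals run from $t_k$ to $t$. Set
\[
m_t=\max_{v\in G}\tau_t(v),\qquad a^\circ_r(u)=\sum_{v\in G}w(u,v)\one\{\xi_r(u)\ne\xi_r(v)\}\quad(u\in V).
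\]
A vertex $u$ and a vertex of $G$ disagree for time at most $\tau_t(u)+m_t$. With Lemma~\ref{lem:bad}(iii), this gives $X_t(u)\le\theta^3+13(\tau_t(u)+m_t)$. By Lemma~\ref{lem:count}, at most $3(X_t(u)+\theta)L$ placements begin or end at $u$. Therefore
\begin{equation}\label{freeze}
\int|a(u)-a^\circ(u)|\le\theta^3+3(X_t(u)+\theta)(\tau_t(u)+m_t)\le C(\theta+\tau_t(u)+m_t)^2 .
\end{equation}

\medskip
\noindent\textit{Step 3: Minority time is nearly constant on $G$.}
For $v\in G$ we have $\Delta\xi(v)=a^\circ(v)(1-2\xi(v))$. Integrating and using \eqref{freeze},
\[
\Delta\tau_t(v)=x_t(v)-y_t(v)+O\big((\theta+m_t)^2\big)=O\big((\theta+m_t)^2\big).
\]
By \eqref{poisson}, $|\tau_t(v)-\bar\tau_t|\le C(\theta+m_t)^2$ on $G$.

Throughout the window $\bar\xi=p_k+O(\theta^4)$. So the average of $|\xi-\bar\xi|$ over $G$, which equals $2\bar\xi(1-\bar\xi)$, is at least $\bar\xi/2$. By \eqref{poisson}, it is also at most $C$ times the average of $a^\circ$ over $G$. Since $\int\av a\le2\theta$, integration gives $\bar\tau_t\le C\theta+C(\theta+m_t)^2$.

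Thus $m_t\le C\theta+C(\theta+m_t)^2$. The function $m_t$ is continuous and starts at $0$. For small $\theta$ it follows that, throughout the window,
\begin{equation}\label{flat}
m_t\le C\theta,\qquad \tau_t(v)=\bar\tau_t+O(\theta^2)\quad(v\in G).
\end{equation}

\medskip
\noindent\textit{Step 4: Local fields.}
Fix any $u\in V$, and let $d=d_{t_k}(u)$ and $d^\circ=\sum_{v\in G}w(u,v)=d+O(\theta^4)$. The measure $\mu(v)=w(u,v)-d^\circ/|G|$ on $G$ has total mass zero. We claim that
\begin{equation}\label{field}
\int(\mu\cdot\xi)^2\le C\theta^2 .
\end{equation}
Let $K(v,v')=\int\xi(v)\xi(v')$ on $G\times G$. By \eqref{freeze} and \eqref{flat}, $(\Delta\otimes1+1\otimes\Delta)K=f^2_t+O(\theta^2)$. Put $\mu_z=\mu e^{z\Delta}$. Differentiating $(\mu_z\otimes\mu_z)\cdot K$ in $z$ gives
\[
\int(\mu\cdot\xi)^2=(\mu\otimes\mu)\cdot K=-\int_0^\infty(\mu_z\otimes\mu_z)\cdot\big(f^2_t+O(\theta^2)\big)\,\rd z .
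\]
Since $\|\mu_z\|_1\le Ce^{-cz}$, the error term contributes $O(\theta^2)$.

For the other term, let $\pi_z=w(u,\cdot)|_G\,e^{z\Delta}$, so that $|\mu_z|\le\pi_z+4/|G|$. The forward equation and \eqref{quarter} give, for $v\in G$,
\[
\pi_z(v)\le w(u,v)+\int_0^z\sum_{v'\in G}\pi_{z'}(v')w(v',v)\,\rd z',\qquad \frac1{|G|}\le\frac8N\sum_{v'\in V}w(v',v).
\]
So $|\mu_z|$ is bounded by a nonnegative combination of rows of $w$ whose coefficients sum to at most $C(1+z)$. By Lemma~\ref{lem:pair} and the bound $|f^2_t|\le14$,
\[
|(\mu_z\otimes\mu_z)\cdot f_t^2|\le C\min\{(1+z)^2\nu^{-1/2},\,e^{-cz}\}.
\]
The integral of the right side tends to $0$ as $\nu\to\infty$. This proves \eqref{field}.

\medskip
\noindent\textit{Step 5: Conclusion.}
Let $n=\sum_{v\in G}w(u,v)\xi(v)=d^\circ\bar\xi+\mu\cdot\xi$. Then $a^\circ(u)$ equals $n$ when $\xi(u)=0$, and $d^\circ-n$ when $\xi(u)=1$. By \eqref{flat}, \eqref{field} and the Cauchy--Schwarz inequality,
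\[
\int n=d\bar\tau_t+O(\theta^2),\qquad \int\xi(u)\,n=d\,p_k\tau_t(u)+O\big(\theta^4\tau_t(u)+\theta\sqrt{\tau_t(u)}\big).
\]
If $\tau_t(u)\le\theta^{3/4}$, then \eqref{freeze} now yields
\begin{equation}\label{xy}
x_t(u)=d(\bar\tau_t-p_k\tau_t(u))+O(\theta^{11/8}),\qquad y_t(u)=d\,q_k\tau_t(u)+O(\theta^{11/8}).
\end{equation}
Sum the second formula over $G$, and use $y_t\le7$ on $B_k$. This gives
\[
A_t-A_{t_k}=\av{y_t}=q_k\bar\tau_t+O(\theta^{11/8}).
\]
Together with \eqref{xy}, it proves \eqref{W2} and \eqref{W3}. It also shows that $m_t\le\theta/q_k+O(\theta^{11/8})\le3\theta$.

For arbitrary $u$, at most $(d+X_t(u)+3\theta)L$ placements have met $u$ so far in the window. Hence $x_t(u)\le\theta^3+(d+X_t(u)+3\theta)m_t$, which gives \eqref{W1}. The induction is complete.

The last window is an infinite time interval, and $m_t\le3\theta$ throughout it. So no vertex of $G$ holds opinion $1$ at absorption, and the final minority lies in $B_k$. At absorption, all neighbours of a minority vertex are in the minority. Lemma~\ref{lem:bad}(ii) then gives the last assertion of the theorem. \qed

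\subsection{Proof of the estimates for the surviving minority (Theorem~\ref{thm:main})}\label{sec:main}

Let $\eta<1/10$. We work on the events of Lemma~\ref{lem:count} and Theorem~\ref{thm:window}.

\begin{prop}\label{prop:upper}
With probability tending to $1$, $\rho\le e^{-(I-6\eta)\nu}$.
\end{prop}

\begin{proof}
Let $\kappa=(\kappa_0-2\eta)_+$ on $[0,1]$ and $\kappa=0$ on $[1,\infty)$, with $\kappa_0$ as in \eqref{kappa}. This function is nonincreasing, $2$-Lipschitz and at most $1-2\eta$. Put
\[
\varphi(d)=\int_d^\infty\kappa(s)\,\rd s,\qquad \Phi_t=\av{e^{\nu\varphi(d_t)}}.
\]
Then $I-2\eta\le\varphi(0)\le1$.

Consider a window $k$ with $p_k\le\theta$. For $\lambda\in(0,1-\eta]$, the process
\[
M^\lambda_t(u)=(1-\lambda)^{1-\xi_t(u)}\exp\Big(\nu\lambda\Big(y_t(u)-\frac{x_t(u)}{1-\lambda}\Big)\Big)
\]
has zero drift in both opinion states, and it starts from a value at most $1$. Stop it when $X_t(u)=7$, which does not occur in the window. Suppose that the values $\lambda(u)$ are known at time $t_k$. Then $\av{e^{\nu\varphi(d_{t_k})}M^\lambda_t}$ is a martingale whose jumps and predictable variation are $O_{\eta,\nu}(1/N)$. So w.o.p.
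\begin{equation}\label{expmart}
\av{e^{\nu\varphi(d_{t_k})}M^\lambda_t}\le\Phi_{t_k}+o(1)\qquad\text{throughout the window.}
\end{equation}

Fix $u$ and write $d=d_{t_k}(u)$. By \eqref{W1}, $x_t\le30\theta$. We distinguish two cases.

\smallskip
\emph{Case 1: $y_t\ge\sqrt\theta$.} By \eqref{degree},
\[
\varphi(d_t)-\varphi(d)\le(1-2\eta)X_t+o(1)\le(1-\eta)(y_t-x_t/\eta)-\eta\sqrt\theta/2 .
\]
For large $\nu$ this gives $e^{\nu\varphi(d_t)}\le\frac15e^{\nu\varphi(d)}M_t^{1-\eta}$.

\smallskip
\emph{Case 2: $y_t<\sqrt\theta$.} Now $X_t\le2\sqrt\theta$, so $\varphi(d_t)\le\varphi(d)+\eta$. If $\kappa(d)<\eta$, then $\varphi(d)\le\eta$ and hence $\varphi(d_t)\le2\eta$.

Suppose instead that $\kappa(d)\ge\eta$ and $t=t_{k+1}<\infty$. Take $\lambda=\kappa(d)+2\sqrt\theta$, so that $\eta\le\lambda\le\kappa_0(d)-\eta$. By Taylor's formula and \eqref{degree},
\[
\varphi(d_t)-\varphi(d)\le\kappa(d)(X_t-2\theta)+(X_t-2\theta)^2+o(1)\le\lambda(X_t-2\theta)+5\theta^{3/2}.
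\]
By \eqref{W1}, $x_t\le\theta d+2\theta^{4/3}$. Moreover $d(2-\lambda)-2(1-\lambda)=(2-d)(\lambda-\kappa_0(d))\le-\eta$. Therefore
\[
\lambda(X_t-2\theta)-\lambda\Big(y_t-\frac{x_t}{1-\lambda}\Big)=\frac{\lambda}{1-\lambda}\big((2-\lambda)x_t-2(1-\lambda)\theta\big)\le-\eta^2\theta+\frac{4\theta^{4/3}}\eta .
\]
For large $\nu$ this gives $e^{\nu\varphi(d_t)}\le\frac15e^{\nu\varphi(d)}M_t^{\lambda}$.

\smallskip
Average over $u$ and apply \eqref{expmart} to both choices of $\lambda$. We obtain
\[
\Phi_{t_{k+1}}\le\tfrac12\Phi_{t_k}+e^{2\eta\nu}\ \text{ in a complete window},\qquad \Phi_t\le2e^{\eta\nu}\Phi_{t_k}\ \text{ in any window}.
\]
Since $\rho\le\theta^4$, Lemma~\ref{lem:count} shows that $p_k\le\theta$ in the last $\lceil2\nu\rceil+1$ windows. We always have $\Phi\le e^\nu$. If there are fewer windows than this, we use $\Phi_0=1$ instead. In either case $\Phi\le6e^{3\eta\nu}$ at absorption. Every final minority vertex has $d\le\theta^4$, so
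\[
\rho\,e^{\nu(I-2\eta-\theta^4)}\le6e^{3\eta\nu}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
There is $n_0=n_0(\eta,\theta)$ such that, with probability tending to $1$, every window $k$ with $p_k\le e^{-(I+9\eta)\nu}$ satisfies $t_{k+n_0}=\infty$.
\end{prop}

\begin{proof}
We begin with an estimate for a two-state chain that switches at rate $\nu$. For fixed $x,y>0$ and either initial state, as $\nu\to\infty$,
\begin{equation}\label{occupation}
\Pb\big(\text{time in state $0$ during }[0,x+y]\text{ is less than }x\big)\ge e^{-\nu(\sqrt y-\sqrt x)^2-o(\nu)}.
\end{equation}
Indeed, the exits from the two states form independent Poisson processes in the respective occupation times. Let $l=\lfloor\nu\sqrt{xy}\rfloor$. Suppose that there are $l+2$ exits from $0$ in occupation time $x$, and $l$ exits from $1$ in occupation time $y$. Exits alternate, so the time in state $1$ exceeds $y$ before the time in state $0$ reaches $x$. Stirling's formula now gives \eqref{occupation}.

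Define $Y(d)=(2-d)^2/d$ for $d\le1-\eta$, and $Y(d)=2$ for $d>1-\eta$. Put
\[
g_0=1+\eta,\qquad g_{i+1}=g_i-\theta\big(g_i+Y(g_i)-2\big),
\]
and let $n$ be the first index with $g_n\le\eta$. Each decrement lies between $2\eta\theta$ and $4\theta/\eta$, so $n=O_\eta(1/\theta)$. The ratio $(\sqrt{Y(d)}-\sqrt d)^2/(d+Y(d)-2)$ equals $\kappa_0(d)$ for $d\le1-\eta$, and is at most $1$ on $(1-\eta,1+\eta]$. Comparing a Riemann sum with its integral gives
\begin{equation}\label{cost}
\sum_{i<n}\theta\big(\sqrt{Y(g_i)}-\sqrt{g_i}\big)^2\le I+3\eta .
\end{equation}
Let $J=\lceil\eta/\theta\rceil$ and $n_0=n+J$. Suppose that $p_k\le e^{-(I+9\eta)\nu}$ and $t_{k+n_0}<\infty$. The density of ones stays $p_k+o(1)\le\theta$ until $t_{k+n_0}$.

\smallskip
\emph{Lowering the degree.}
Let $V_i$ be the set of vertices of degree at most $g_i$ at time $t_{k+i}$. By Markov's inequality, $|V_0|\ge\eta N/2$. For $i<n$ put
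\[
x_i^*=\theta g_i-\theta^{5/4},\qquad X_i^*=\theta(g_i+Y(g_i))+\theta^{5/4}.
\]
Use the latent variables from time $t_{k+i}$. Call $u\in V_i$ \emph{selected} if the path $\xi_{t_{k+i}}(u)+\omega_u \pmod 2$ spends less than $x_i^*$ in state $0$ during $[0,X_i^*]$. We show that every selected vertex lies in $V_{i+1}$.

If its degree $d$ is at most $g_{i+1}-3\theta$, this follows from \eqref{degree}. Otherwise $d\ge g_i-O_\eta(\theta)\ge\eta/2$, and by \eqref{degree} it suffices to prove $X(u)\ge X_i^*$ at the end of the window. If $\tau(u)$ reaches $\theta^{3/4}$, then \eqref{W2} gives $X(u)\ge\eta\theta^{3/4}/5\ge X_i^*$. If it does not, then \eqref{W3} gives $x(u)\ge x_i^*$, and selection forces $X(u)\ge X_i^*$.

Given the past, vertices of $V_i$ are selected independently. By \eqref{occupation} and Chernoff's bound, w.o.p.
\[
|V_{i+1}|\ge|V_i|\exp\Big(-\nu\theta\big(\sqrt{Y(g_i)}-\sqrt{g_i}\big)^2-O_\eta(\nu\theta^{5/4})\Big).
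\]
With \eqref{cost}, this gives $|V_n|\ge e^{-(I+4\eta)\nu}N$.

\smallskip
\emph{Fixing the opinion.}
By \eqref{degree}, a vertex of $V_n$ has activity at most $4\eta$ during the remaining $J$ windows. Its activity there is also at least $\theta^2$. Otherwise its degree at the start of the last of these windows would be at least $\eta$, contradicting \eqref{W4}.

Use the latent variables from time $t_{k+n}$. The opinion path of a vertex equals $1$ on the whole activity interval $[\theta^2,4\eta]$ with probability at least $\frac14e^{-4\eta\nu}$, independently of the others. Every vertex of $V_n$ with this property holds opinion $1$ at time $t_{k+n_0}$. So w.o.p.\ the density of ones is then at least $\frac18e^{-(I+8\eta)\nu}\ge2e^{-(I+9\eta)\nu}$. This contradicts the value $p_k+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply both propositions with $\eta/10$ in place of $\eta$.

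In case (i), Proposition~\ref{prop:lower} with $k=0$ shows that $A_\infty\le n_0\theta$. So $(p,\nu)$ is fast, and $\rho=p+o(1)$ by Lemma~\ref{lem:count}.

In case (ii), Proposition~\ref{prop:upper} gives the upper bound on $\rho$. The density changes by $o(1)$ in each window. After the first window with $p_k\le e^{-(I+0.9\eta)\nu}$, if there is one, fewer than $n_0$ further windows begin. This gives the lower bound.

It remains to count updates in case (ii). Before absorption, the random walk of the number of ones moves a distance of order $N$, and it stays in $[0,N]$. So the number of flips divided by $N^2$ is bounded away from $0$ and $\infty$ in probability. Each update is a flip independently with probability $\nu/(L+\nu)$. Hence $(p,\nu)$ is slow.
\end{proof}

\subsection{Proof of the asymptotically sharp transition (Corollary~\ref{cor:sharp})}

Fix $\eta$ and let $p$ be small. By Theorem~\ref{thm:main}, $(p,\nu)$ is slow if $\nu>\log(1/p)/(I-\eta)$, and fast if $\nu_0\le\nu<\log(1/p)/(I+\eta)$. By Theorem~\ref{thm:PA}, it is fast if $\nu\le1$.

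For $1\le\nu\le\nu_0$ we use the counter argument of \cite{BS}. Suppose that the turnover reaches $1$. By then there have been $(\nu+o(1))N$ flips from $0$ to $1$, and by \eqref{degree} every activity is less than $4$. Each such flip starts a sojourn whose length in the activity clock is a fresh exponential variable of rate $\nu$. The sojourns longer than $4$ are still in progress, so they belong to distinct vertices of opinion $1$. This forces $p\ge\nu e^{-4\nu}$, which is false for small $p$. So $(p,\nu)$ is fast in this range too.

We conclude that, for all sufficiently small $p$,
\[
\frac{\log(1/p)}{I+\eta}\le\nu_-(p)\le\nu_+(p)\le\frac{\log(1/p)}{I-\eta}.
\]
Since $\eta$ is arbitrary, the corollary follows. \qed

\appendix

\section{Random Matrix Tools (Proof of Sampling Lemma~\ref{lem:sampling})}

We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $Y_i$ be independent centred $N\times N$ matrices with operator norms at most $b$. Suppose that $\|\sum\E Y_iY_i^{\top}\|$ and $\|\sum\E Y_i^{\top}Y_i\|$ are at most $v$. Then
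\[
\Pb\Big(\Big\|\sum Y_i\Big\|\ge z\Big)\le2N\exp\big(-z^2/(2v+2bz/3)\big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $\Pi$ be the matrix with all entries $1/N$, and let $\upsilon$ be the uniform probability row vector. Put $\ell=e^{-20}\lfloor L/6\rfloor$ for the first choice of $H$, and $\ell=e^{-20}L$ for the second. Write $H/\ell=\Pi+R$.

Decompose $H$ into the contributions of single stack entries, or of single pairs of vertices. Bernstein's inequality with $b=2$ and $v=L$ gives $\|R\|\le L^{-1/3}$ w.o.p. By Chernoff's bound, all row sums of $H/\ell$ are $1+o(1)$. Hence $\|R\one\|_\infty=o(1)$ and $\|R\|_{\infty\to\infty}\le3$.

Let $j=\lceil2/\gamma\rceil$. Expanding according to the first occurrence of $\Pi$, row $u$ of $(H/\ell)^j$ equals
\[
R^j(u,\cdot)+\sum_{i=0}^{j-1}(R^i\one)(u)\,\upsilon(\Pi+R)^{j-1-i}.
\]
The first term has $\ell^1$ norm at most $\sqrt N L^{-j/3}=o(1)$. The coefficients with $i\ge1$ are $o(1)$. Each vector $\upsilon(\Pi+R)^{j-1-i}$ is within $o(N^{-1/2})$ of $\upsilon$ in $\ell^2$, and so within $o(1)$ in $\ell^1$. Thus every row of $(H/\ell)^j$ is within $o(1)$ of $\upsilon$ in $\ell^1$.

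Now let $G$ and $w$ satisfy the hypothesis, and let $H'$ be the entrywise minimum of $H$ and $Lw$ on $G\times G$. Passing from $H/\ell$ to $H'/\ell$ removes mass at most $\delta_0L/\ell$ from each row indexed by $G$. Choose $\delta_0=e^{-20}/(100j)$. Then every row of $(H'/\ell)^j$ is within $1/4$ of $\upsilon$ in $\ell^1$. Any two such rows therefore have common mass at least $1/2$.

The walk generated by $\Delta$ has total jump rate at most $5$. So, entrywise,
\[
e^{\Delta}\ge e^{-5}\,\frac{(H'/L)^j}{j!}.
\]
It follows that any two rows of the stochastic matrix $e^\Delta$ have common mass at least some $c=c(\gamma)>0$. Hence $\|\mu e^\Delta\|_1\le(1-c)\|\mu\|_1$ whenever $\mu$ has total mass zero. Iteration proves the lemma.
\end{proof}

\end{document}
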